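\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\C}{{\mathfrak C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\FC}{FC}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\newtheorem{maintheorem}{Theorem}

\title{On $\omega$-categorical, strong groups and rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that groups definable in $\omega$-categorical, strong theories are finite-by-abelian-by-finite, and that rings definable in such theories are finite-by-null-by-finite. This answers questions of Dobrowolski and Wagner. The same conclusions hold in $\omega$-categorical, superrosy theories.
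\end{abstract}
\footnotetext{2020 Mathematics Subject Classification: 03C45, 03C35, 03C60, 20A15.}
\footnotetext{Key words and phrases: $\omega$-categorical group, $\omega$-categorical ring, strong theory, burden, bilinear map}

\section{Introduction}

How far from commutative can an $\omega$-categorical group be if its theory is tame, and how far from trivial can the multiplication of such a ring be?

The known answers come in two strengths. Chain conditions on uniformly definable subgroups typically give nilpotency. Thus, $\omega$-categorical groups are nilpotent-by-finite if they are stable \cite{BCM}, or do not have the strict order property \cite{Mac}, or are generically stable \cite{DK}. For rings, this conclusion holds under NIP \cite{Kr}, under generic stability \cite{DK}, and under NTP$_2$ \cite{DW}. A well-behaved rank gives more. Superstable $\omega$-categorical groups are abelian-by-finite \cite{BCM}, and supersimple ones are finite-by-abelian-by-finite \cite{EW}; the analogue for supersimple rings is in \cite{KW}. Recently, Invitti \cite{In} obtained results of this kind in finite-dimensional theories.

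Adler \cite{Ad} introduced strong theories as a counterpart of supersimple theories within NTP$_2$. They include all supersimple theories, all strongly dependent theories and all theories of finite burden. Following work on burden one in \cite{KLS}, Dobrowolski and Wagner \cite{DW} proved the next result.

\begin{fact}\label{burden}
An $\omega$-categorical group of finite burden is finite-by-abelian-by-finite, and an $\omega$-categorical ring of finite burden is finite-by-null-by-finite.
\end{fact}

They asked what happens for strong groups and rings \cite[Questions 8.1 and 8.2]{DW}. We prove the following.

\begin{maintheorem}\label{Thm1}
A group definable in an $\omega$-categorical theory which is strong or superrosy has a definable normal subgroup of finite index whose commutator subgroup is finite.
\end{maintheorem}

\begin{maintheorem}\label{Thm2}
A ring definable in an $\omega$-categorical theory which is strong or superrosy has a definable ideal $I$ of finite index such that $I^2$ is finite.
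\end{maintheorem}

These theorems settle both questions, and they contain Fact \ref{burden} as well as the results on supersimple groups and rings quoted above. As in Fact \ref{burden}, the finite subgroup and the finite ideal are unavoidable: consider an infinite extraspecial group of odd prime exponent, or the ring built from its commutator form. They can be removed under NIP, so $\omega$-categorical, strongly dependent groups are abelian-by-finite (Corollary \ref{NIP}). Our proof does not cover arbitrary NIP or NTP$_2$ theories.

We start from the method of Dobrowolski and Krupi\'nski \cite{DK}. They bound irredundant intersections along a Morley sequence by multiplying witnesses of irredundancy. They then play this bound against the algebra, using differences of terms of the sequence, found by the pigeonhole principle, to get into subgroups of finite index. We use both steps without any generic type. Multiplying witnesses produces what we call a grid, and our only assumption is that there are no infinite grids. Besides chain conditions, this gives two well-founded relations on definable sets. The first replaces the induction on burden in \cite{DW}. The second deals with a possibility which finite burden rules out at once: the target of a bilinear map may contain arbitrarily large powers of an infinite group.

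\section{Preliminaries}

Throughout, $T$ is a complete $\omega$-categorical theory in a countable language and $\C$ is a monster model of $T$. Definable means definable in $\C^{eq}$ with parameters. Rings are associative, and need not be commutative or unital.

We use the Ryll-Nardzewski theorem in the following form. If $X$ is definable over a finite set $A$, then $X$ has only finitely many $A$-invariant subsets, and all of them are definable. In particular, $X\cap\acl(A)$ is finite, and each $A$-invariant function $X\to\omega$ is bounded. So definable groups are locally finite and of finite exponent. Moreover, the finite cardinalities and finite indices occurring in a uniformly definable family are bounded.

For subgroups $H,K$ of a group, we write $H\lesssim K$ if $[H:H\cap K]$ is finite. We write $H\sim K$ if $H\lesssim K\lesssim H$, and $H\lnsim K$ if $H\lesssim K$ and $K\not\lesssim H$. The elements of a group $G$ with finite conjugacy class form the characteristic subgroup $\FC(G)$. We need B. H. Neumann's theorem \cite{Ne}.

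\begin{fact}\label{BFC}
If the conjugacy classes of a group have bounded finite size, then its commutator subgroup is finite.
\end{fact}

So, for a definable group $G$, the subgroup $\FC(G)$ is definable and $\FC(G)'$ is finite. Hence, $G$ is finite-by-abelian-by-finite if and only if $[G:\FC(G)]$ is finite.

The next fact is due to Wilson \cite{Wi}; see also \cite{Ap}. It depends on the classification of finite simple groups.

\begin{fact}\label{Wilson}
A countably infinite, $\omega$-categorical, characteristically simple group is an elementary abelian $p$-group, a perfect $p$-group, or an infinite Boolean power of a finite non-abelian simple group $S$. In the last case, it contains $S^k$ for every $k$.
\end{fact}

The following lemma is a form of the symmetry of almost centralizers \cite{He}. Local finiteness allows a short proof.

\begin{lemma}\label{symmetry}
Let $H,K$ be definable groups, and let $R\subseteq H\times K$ be a definable relation all of whose sections $R_h\subseteq K$ and $R^k\subseteq H$ are subgroups. Put
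$$\widetilde H=\{h\in H:[K:R_h]<\omega\},\qquad \widetilde K=\{k\in K:[H:R^k]<\omega\}.$$
These are definable subgroups, and $[H:\widetilde H]$ is finite if and only if $[K:\widetilde K]$ is.
\end{lemma}
{\em Proof.} The first assertion is clear, as $R_{h^{-1}h'}\supseteq R_h\cap R_{h'}$. Suppose $[H:\widetilde H]$ is finite, and choose $n$ with $[K:R_h]\leq n$ for all $h\in\widetilde H$. Given a finite $K_1\leq K$, take a finite $H_1\leq\widetilde H$ such that $[H_1:H_1\cap R^k]\geq 2n$ for all $k\in K_1\setminus\widetilde K$. Counting in two ways,
$$\frac1n\leq\frac{|R\cap(H_1\times K_1)|}{|H_1||K_1|}\leq\frac1{[K_1:K_1\cap\widetilde K]}+\frac1{2n}.$$
Since $K_1$ was arbitrary, $[K:\widetilde K]\leq 2n$. \hfill $\blacksquare$\\

Call a relation $R\subseteq X\times Y$ {\em finite-valued} if each $x\in X$ is related to only finitely many elements of $Y$ (possibly none).

\begin{definition}
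A grid on a definable set $X$ consists of definable, finite-valued relations $R_i\subseteq X\times Y_i$ and sets $Z_i\subseteq Y_i$, for $i\in I$, with the following property: for any finite $I_0\subseteq I$ and any $z_i\in Z_i$ $(i\in I_0)$, some $x\in X$ satisfies $R_i(x,z_i)$ for all $i\in I_0$. The grid has size at least $n$ if $I$ and all the $Z_i$ do, and it is infinite if $I$ and all the $Z_i$ are. We say that $T$ is grid-free if no definable set carries an infinite grid.
\end{definition}

A theory is {\em strong} if there is no inp-pattern of depth $\omega$ in a finite tuple of variables $x$. Such a pattern is an array $\varphi_i(x,a_{ij})$, $i,j<\omega$, in which the $i$-th row is $k_i$-inconsistent for some $k_i<\omega$ and each choice of one formula from every row is consistent. About superrosy theories \cite{On}, we only need that they have no infinite thorn-forking chains of types of a finite tuple.

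\begin{remark}\label{strong}
If $T$ is strong or superrosy, then it is grid-free.
\end{remark}
{\em Proof.} Consider an infinite grid with $I=\omega$. We may assume that $X$ consists of real tuples. The formulas $R_i(x,z)$, $z\in Z_i$, give an inp-pattern of depth $\omega$, so $T$ is not strong.

Let $B$ be a countable set over which all the $R_i$ are defined. By compactness, we can make the $Z_i$ uncountable. Choose $z_i\in Z_i\setminus\acl(Bz_{<i})$ and then $x$ with $R_i(x,z_i)$ for all $i$. As $z_i\in\acl(Bx)$, the type $tp(x/Bz_{\leq i})$ thorn-forks over $Bz_{<i}$ for each $i$. So $T$ is not superrosy. \hfill $\blacksquare$\\

{\em From now on, we assume that $T$ is grid-free.} Both main theorems will be proved under this assumption.

\begin{definition}
Let $X$ and $Y$ be non-empty definable sets.\\
(i) $Y\preceq X$ if some definable, finite-valued $R\subseteq X\times Y$ projects onto $Y$.\\
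(ii) $Y\prec X$ if $Y\times Z\preceq X$ for some infinite definable set $Z$.\\
(iii) $Y\ll X$ if there is $m$ such that $Y^n\preceq X^m$ for all $n$.
\end{definition}

The relation $\preceq$ is a preorder compatible with Cartesian products. The statements $Y\prec X$ and $Y\ll X$ remain true when $Y$ is decreased or $X$ is increased in this preorder. Definable subgroups and quotients of a definable group $G$ are $\preceq G$. Subgroups of finite index and quotients by finite subgroups are equivalent to $G$.

\begin{lemma}\label{well-founded}
There is no infinite sequence $X_0\succ X_1\succ\dots$ of non-empty definable sets, and no infinite sequence $X_0\gg X_1\gg\dots$ of infinite definable sets.
\end{lemma}
{\em Proof.} Let $S_i$ witness $X_{i+1}\times Z_i\preceq X_i$, where $Z_i$ is infinite. Let $R_i(x_0,z_i)$ say that there are $x_1,\dots,x_{i+1}$ and $z_0,\dots,z_{i-1}$ with $S_t(x_t;x_{t+1},z_t)$ for all $t\leq i$. This relation is finite-valued. Given $z_0,\dots,z_i$, suitable $x_{i+1},x_i,\dots,x_0$ can be chosen in this order. So we have an infinite grid on $X_0$, a contradiction.

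If $X_{i+1}\ll X_i$ is witnessed by $m_i$ and all the $X_i$ are infinite, then $X_{i+1}^{m_{i+1}}\prec X_i^{m_i}$ for all $i$, which we have just excluded. \hfill $\blacksquare$

\begin{remark}\label{split}
Let $D\leq G$ and $N\unlhd G$ be definable groups. If $N\not\lesssim D$, then $DN/N\prec G$.
\end{remark}
{\em Proof.} The map $g\mapsto(gN,gD)$ sends $DN$ onto $(DN/N)\times(DN/D)$, and the last factor is infinite. \hfill $\blacksquare$\\

Part (ii) of the next lemma takes the place of \cite[Lemma 2.4]{DK} and rests on the same Baldwin--Saxl argument. For NTP$_2$ theories it is due to Chernikov, Kaplan and Simon \cite{CKS}.

\begin{lemma}\label{chain}
(i) The sizes of the grids formed by members of a fixed uniformly definable family of functions are bounded.\\
(ii) For each uniformly definable family of subgroups of a definable abelian group there is $n$ such that the intersection of finitely many members always has finite index in the intersection of at most $n$ of them.\\
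(iii) For each definable group there is $n$ such that the group does not contain $n$ pairwise commuting subgroups, each having a conjugacy class of size at least $n$.
\end{lemma}
{\em Proof.} Part (i) follows by compactness.

(ii) Otherwise, for arbitrarily large $n$ there are members $H_1,\dots,H_n$ such that $K_i:=\bigcap_{j\ne i}H_j\not\lesssim H_i$ for all $i$. If $x_i\in K_i$, then $x_1+\dots+x_n\in x_i+H_i$. So the functions $x\mapsto x+H_i$ and the infinite sets $(K_i+H_i)/H_i$ form a grid, contrary to (i).

(iii) Let $H_1,\dots,H_n$ commute pairwise, and let $a_i,x_i\in H_i$. Then $a_i^{x_1\cdots x_n}=a_i^{x_i}$. So the functions $x\mapsto a_i^x$ and the classes $a_i^{H_i}$ form a grid, and (i) applies. \hfill $\blacksquare$

\section{$\pmb{\omega}$-categorical, strong rings}

We will deduce Theorem \ref{Thm2} from a statement about bilinear maps, which will also be used for groups. We pass to a minimal counterexample, in which annihilators are linearly ordered up to finite index. There are then two cases, according to whether this order has a jump or is dense. In the first, we adapt the argument with finite fields of endomorphisms from \cite{BCM,EW}. In the second, we compare images along indiscernible sequences, an idea taken from \cite{DW}, and we pass to differences as in \cite{DK}.

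A {\em pairing} is a definable biadditive map $\beta:U\times V\to W$ of definable abelian groups. We write $uv$ for $\beta(u,v)$, and we view $u$ and $v$ as homomorphisms $V\to W$ and $U\to W$. This explains the notation $\ker u$, $uC$, $Dv$ and $u^{-1}[S]$. For definable subgroups $C\leq V$ and $D\leq U$, put
$$C^\perp=\{u\in U: uC\mbox{ is finite}\},\qquad D^\perp=\{v\in V: Dv\mbox{ is finite}\}.$$
These are definable subgroups, and $C\lesssim C'$ implies $C'^\perp\subseteq C^\perp$. Lemma \ref{symmetry}, applied to the relation $uv=0$, gives
$$D\lesssim C^\perp\iff C\lesssim D^\perp.$$
The pairing is {\em almost trivial} if $U\lesssim V^\perp$, or equivalently $V\lesssim U^\perp$.

\begin{theorem}\label{pairings}
Every pairing is almost trivial.
\end{theorem}

We say that $\beta$ is {\em reduced} if $U$ and $V$ are infinite and $U^\perp$ and $V^\perp$ are zero. The three groups of a pairing $\beta'$ will be denoted by $U',V',W'$, and similarly for $\beta''$.

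\begin{lemma}\label{reduction}
Let $\beta$ be a pairing.\\
(i) The group generated by the values of $\beta$ is $\preceq(U\times V)^m$ for some $m$.\\
(ii) If $D\subseteq C^\perp$ and $C\subseteq D^\perp$, then $\beta[D\times C]$ generates a finite group. In particular, this holds for $D=V^\perp$ and $C=U^\perp$.\\
(iii) If $\beta$ is not almost trivial, then it induces a reduced pairing $\beta'$ in which $U'$ and $V'$ are subgroups of finite index in $U/V^\perp$ and $V/U^\perp$, and $W'$ is a quotient of $W$ by a finite subgroup.
\end{lemma}
{\em Proof.} (i) The sets of sums of $m$ values of $\beta$ increase with $m$ and are definable over a fixed finite set, so they stabilize.

(ii) Define a group law on $D\times C\times W$ by
$$(u,v,w)(u',v',w')=(u+u',v+v',w+w'+uv').$$
The class of $(u,v,w)$ has at most $|uC||Dv|$ elements, and these numbers are bounded. The commutator subgroup is generated by $\beta[D\times C]$. Apply Fact \ref{BFC}.

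(iii) The groups $U^{\perp\perp}$ and $V^{\perp\perp}$ have finite index in $U$ and $V$, and they contain $V^\perp$ and $U^\perp$, respectively. By (ii), $\beta[V^\perp\times V^{\perp\perp}]$ and $\beta[U^{\perp\perp}\times U^\perp]$ generate a finite group $W_0$. The induced pairing $U^{\perp\perp}/V^\perp\times V^{\perp\perp}/U^\perp\to W/W_0$ is reduced. \hfill $\blacksquare$\\

The notation $\beta'\preceq\beta$ will mean that both pairings are reduced and that $U'\preceq U$, $V'\preceq V$ and $W'\preceq W$. A reduced pairing $\beta$ is {\em minimal} if
\begin{itemize}
\item[(a)] no reduced pairing $\beta'$ satisfies $U'\times V'\ll U\times V$, and
\item[(b)] no $\beta'\preceq\beta$ satisfies $U'\prec U$, $V'\prec V$ or $W'\prec W$.
\end{itemize}
Each condition passes from $\beta$ to all $\beta'\preceq\beta$, and to the transpose of $\beta$. If there is a reduced pairing, then there is a minimal one. Indeed, Lemma \ref{well-founded} gives one satisfying (a). If (b) failed everywhere below it, we would get a descending sequence of pairings in which one of the three groups drops in the sense of $\prec$ infinitely often.

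A definable subgroup $K$ of $U$ or of $V$ is {\em closed} if $K\sim K^{\perp\perp}$. We always have $K\lesssim K^{\perp\perp}$, so $K^\perp$ is always closed. Up to $\sim$, the operation $\perp$ is an order-reversing bijection between the closed subgroups of $V$ and those of $U$.

For definable subgroups $D\leq U$, $C\leq V$ and $S\leq W$, we write $DC\sqsubseteq S$ if the induced pairing $D\times C\to W/S$ is almost trivial. This means that $\{u\in D:uC\lesssim S\}$ has finite index in $D$, or equivalently that $\{v\in C:Dv\lesssim S\}$ has finite index in $C$.

\begin{lemma}\label{minimal}
Let $\beta$ be minimal. All subgroups below are definable.\\
(i) If $K\leq V$ is closed and $C\leq V$ satisfies $C\not\lesssim K$, then there is $\beta'\preceq\beta$ with $V'\preceq C/(C\cap K)$.\\
(ii) If $K\leq V$ is closed and $C\leq V$, then $C\lesssim K$ or $K\lesssim C$. The same holds in $U$.\\
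(iii) Any two infinite subgroups of $V$ have infinite intersection.\\
(iv) If $A,B\leq W$, $B\not\lesssim A$ and $DC\sqsubseteq A+B$, then $DC\sqsubseteq B$.
\end{lemma}
{\em Proof.} (i) The group $C\cap K^{\perp\perp}\sim C\cap K$ has infinite index in $C$. Apply Lemma \ref{reduction}(iii) to the restriction of $\beta$ to $K^\perp\times C$.

(ii) Otherwise, (i) and Remark \ref{split} give $\beta'\preceq\beta$ with $V'\preceq(C+K)/K\prec V$.

(iii) If $C$ and $C'$ are infinite and $C\cap C'$ is finite, then $C\preceq(C+C')/C'\prec V$. This contradicts (i) for $K=\{0\}$.

(iv) Apply Lemma \ref{reduction}(ii) to the pairing $D\times C\to W/(A+B)$. We obtain subgroups $D_1\leq D$ and $C_1\leq C$ of finite index, and a finite extension $A_1$ of $A$, such that $\beta[D_1\times C_1]\subseteq A_1+B$. By Remark \ref{split}, $(A_1+B)/B\prec W$. By Lemma \ref{reduction}(iii) and minimality, the pairing $D_1\times C_1\to(A_1+B)/B$ is almost trivial. Hence $DC\sqsubseteq B$. \hfill $\blacksquare$

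\begin{lemma}\label{main lemma}
Let $\beta$ be minimal, and suppose that
\begin{equation}\tag{$*$}
\mbox{no $\beta'\preceq\beta$ satisfies $V'\ll U\times V$.}
\end{equation}
Then some $\beta'\preceq\beta$ satisfies $U'\ll U\times V$, and some $\beta''\preceq\beta$ satisfies $V''\preceq U$.
\end{lemma}
{\em Proof.} By Lemma \ref{minimal}(ii), the closed subgroups of $V$ are linearly ordered up to $\sim$. Both $\{0\}$ and $V$ are closed.\\[2mm]
{\bf Case 1.} There are closed $K\lnsim L$ with no closed subgroup strictly between them.\\[2mm]
We will contradict $(*)$. Replacing $K$ and $L$ by $K^{\perp\perp}$ and $L^{\perp\perp}$, we have $K=K^{\perp\perp}\subseteq L$. If $C$ is definable and $K\lnsim C\leq L$, then $C^{\perp\perp}\sim L$, so $C^\perp\sim L^\perp$. Replace $\beta$ by the reduced pairing which Lemma \ref{reduction}(iii) gives for $K^\perp\times L$. This preserves minimality and $(*)$, and now $C^\perp$ is finite for every infinite definable $C\leq V$.

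By Lemma \ref{minimal}(iii), the set $P=\{u\in U:\ker u\mbox{ is infinite}\}$ is a subgroup. It is finite. Indeed, let $n$ be given by Lemma \ref{chain}(ii) for the family of kernels. Every finite subset of $P$ is contained in $C^\perp$ for some infinite intersection $C$ of at most $n$ kernels, and such groups $C^\perp$ have bounded size.

\begin{claim}
For every $k$ there are $u_1,\dots,u_k\in U$ such that the homomorphism $V^k\to W$ given by $(v_i)\mapsto\sum_i u_iv_i$ has finite kernel.
\end{claim}
{\em Proof of Claim 1.} Suppose $u_1,\dots,u_k$ (where $k\geq0$) have this property and cannot be extended. Then, for every $u\in U$, the group
$$R_u=\Big\{(v,v_1,\dots,v_k)\in V^{k+1}: uv=\sum_i u_iv_i\Big\}$$
is infinite, and its projection to the first coordinate has finite kernel. Let $R_{u,i}\leq V^2$ be its projection to the coordinates $(v,v_i)$. This is a finite-valued relation with infinite domain. Let $A_0$ be a finite set containing $u_1,\dots,u_k$ and parameters for $\beta$. Choose $N$ such that, for each $u$, fewer than $N$ subsets of $V^2$ are definable over $A_0u$. Let $d$ be the degree of
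$$f(X)=\prod_{1\leq a<b\leq N}(X^b-X^a).$$

Take a finite $\Sigma\subseteq U$ consisting of more than $d^k$ elements which are pairwise incongruent modulo $P$, and put $A=A_0\cup\Sigma$. Let $C$ be minimal among the infinite $A$-definable subgroups of $V$. By Lemma \ref{minimal}(iii), it is contained in all of them. Let $\Phi$ be the finite group $V\cap\acl(A)$, and put $M=C/(C\cap\Phi)$. Then $M$ has no proper, non-trivial $A$-definable subgroups. So the $A$-definable endomorphisms of $M$ form a finite division ring $E$, which is a field by Wedderburn's theorem.

Fix $u\in\Sigma$ and $i\leq k$, and write $R=R_{u,i}$. The domain of $R$ contains $C$. The $A$-definable group
$$\{v\in C:(v,v')\in R\mbox{ for some }v'\in C\}$$
is infinite. This is clear if $R[C]$ is finite; otherwise $R[C]\supseteq C$, and we use that $R$ is finite-valued. So this group equals $C$. Since $(v,v')\in R$ implies $v'\in\acl(Av)$, the relation $R\cap C^2$ induces an element $t_{u,i}\in E$.

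The powers $R^a$ under composition are finite-valued and $A_0u$-definable, and $R^a\cap C^2$ induces $t_{u,i}^a$. By the choice of $N$, we have $R^a=R^b$ for some $1\leq a<b\leq N$. Hence $f(t_{u,i})=0$.

As $f$ has at most $d$ roots in $E$, there are distinct $u,u'\in\Sigma$ with $t_{u,i}=t_{u',i}$ for all $i$. For $v\in C$, write $uv=\sum_i u_iv_i$ and $u'v=\sum_i u_iv_i'$. Then $v_i-v_i'\in\Phi$ for all $i$. So $(u-u')C$ lies in the finite group $\sum_i u_i\Phi$. Thus $u-u'\in P$, a contradiction. \hfill $\square$\\

Claim 1 and Lemma \ref{reduction}(i) give $V\ll U\times V$, contrary to $(*)$.\\[2mm]
{\bf Case 2.} The closed subgroups of $V$, and hence those of $U$, are densely ordered.\\[2mm]
Given sequences $(y_i)_{i\in\Q}$ in $U$ and $(z_j)_{j\in\Q}$ in $V$, consider the closed subgroups
$$U_i=(\ker y_i)^\perp\leq U,\qquad V_j=(\ker z_j)^\perp\leq V.$$
We call the pair of sequences a {\em ladder} if they are mutually indiscernible over the parameters of $\beta$, the sequences $(U_i)$ and $(V_j)$ are $\lnsim$-increasing, and $\ker y_i\lesssim V_j$ and $\ker z_j\lesssim U_i$ for all $i,j$. This notion is symmetric in $U$ and $V$.

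Ladders exist. Take a closed $K$ with $\{0\}\lnsim K\lnsim V$, and closed subgroups $K_n$, $n<\omega$, with $K_0=K$ and $K_{n+1}\lnsim K_n$. Choose $y_n\in K_{2n+1}^\perp\setminus K_{2n}^\perp$. By Lemma \ref{minimal}(ii), $K_{2n+1}\lesssim\ker y_n\lesssim K_{2n}$. So $\ker y_n\lesssim K$, and the groups $(\ker y_n)^\perp$ contain $K^\perp$ and are $\lnsim$-increasing. Choose $z_n$ in the same way, starting from $K^\perp$. Now use Ramsey's theorem and compactness.

We record some properties of a ladder. Let $i<i'$. Since $U_{i'}\not\lesssim U_i$, we have $\ker y_i\not\lesssim U_{i'}^\perp$. So Lemma \ref{minimal}(ii) gives
\begin{equation}\label{kernels}
\ker y_{i'}\lesssim U_{i'}^\perp\lnsim\ker y_i.
\end{equation}
Thus $y_i\in U_i\subseteq U_{i'}$ and $y_{i'}\notin U_i$. For $a<b$, put $x_{ab}=y_b-y_a$. Then
\begin{equation}\label{differences}
\ker x_{ab}\sim\ker y_b.
\end{equation}
Indeed, $\ker y_b\lesssim\ker x_{ab}$ by (\ref{kernels}). For $a<c<b$, we have $\ker y_b\lnsim U_c^\perp\lnsim\ker y_a$, so $U_c^\perp\not\lesssim\ker x_{ab}$. Hence $\ker x_{ab}\lesssim U_c^\perp\lesssim\ker y_a$, which implies $\ker x_{ab}\lesssim\ker y_b$.

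Two observations let us move between the differences $x_{ab}$ and the groups $U_i$.
\begin{itemize}
\item[($\dag$)] If a definable $D\leq U$ contains $x_{ab}$ whenever $i<a<b<c$, where $i<c$, then $U_i\lesssim D$.
\item[($\ddag$)] If $U_cC\sqsubseteq S$ and $i<c$, then $x_{ab}C\lesssim S$ for some $i<a<b<c$.
\end{itemize}
For $(\dag)$, the $y_a$ with $a>i$ are pairwise incongruent modulo $U_i$, so $D\not\lesssim U_i$ and Lemma \ref{minimal}(ii) applies. For $(\ddag)$, two of the $y_a$ with $i<a<c$ are congruent modulo the subgroup $\{u\in U_c:uC\lesssim S\}$, as it has finite index in $U_c$.

\begin{claim}
In any ladder, let $x,x'$ belong to the group generated by the $y_i$, and assume that $\ker x'\lnsim\ker x\lesssim V_j$ for all $j$. Then $x'V_{j'}\not\lesssim xV_j$ for all $j,j'$.
\end{claim}
{\em Proof of Claim 2.} Suppose $x'V_{j'}\lesssim xV_j$. We may increase $j$ so that $j'<j$. By indiscernibility, the relation then holds for all $j'<j$. Put
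$$C_0=V_0,\qquad C_{n+1}=C_n+x^{-1}[x'C_n].$$
By induction and the density of $\Q$, we have $C_n\lesssim V_j$ for all $j>0$. The $C_n$ are definable over one finite set $A$ containing $x$, $x'$ and the parameters of $\beta$, so they stabilize at some $C$. As $x'C\lesssim xV$ and $x^{-1}[x'C]\subseteq C$, we get $x'C\lesssim xC$.

For an $A$-definable group $H$, let $\ell(H)<\omega$ be the maximal length of a $\lnsim$-chain of $A$-definable subgroups of $H$. We have shown that $\ell(x'C)\leq\ell(xC)$. But $\ker x'\lnsim\ker x\lesssim C$, so
$$\ell(x'C)=\ell\big(C/(C\cap\ker x')\big)>\ell\big(C/(C\cap\ker x)\big)=\ell(xC),$$
a contradiction. \hfill $\square$

\begin{claim}
In any ladder, $U_iV_j\sqsubseteq y_cV_{j'}$ for all $i<c$ and all $j,j'$.
\end{claim}
{\em Proof of Claim 3.} For a finite $F\subseteq\Q$, put $S_F=\sum_{c\in F}y_cV$. Suppose first that $y_aV_0\not\lesssim S_F$ whenever $a\notin F$. By Lemma \ref{minimal}(ii), $y_a^{-1}[S_F]\lesssim V_0$ for all such $a$ and $F$. So, for every $n$, the kernel of the map $V^n\to W$ given by $(v_a)\mapsto\sum_{a=1}^ny_av_a$ is $\lesssim V_0^n$. By Lemma \ref{reduction}(i), $V/V_0\ll U\times V$. In view of Lemma \ref{minimal}(i), this contradicts $(*)$.

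Therefore $y_aV_0\lesssim S_F$ for some $F$ and $a\notin F$. The same holds for all indices near $a$. By $(\dag)$, $U_iV_0\sqsubseteq S_F$ for some $i$. For this $i$, choose $F$ of least size with $U_iV_0\sqsubseteq S_F$. It is non-empty, since $U_i^\perp\lnsim\ker y_{i-1}\lesssim V_0$. Take $c\in F$. If $|F|\geq2$, then $S_{F\setminus\{c\}}\not\lesssim y_cV$, as otherwise $\{c\}$ could replace $F$. But then Lemma \ref{minimal}(iv) shows that $F\setminus\{c\}$ can replace $F$. So $F=\{c\}$. Decreasing $i$ and using indiscernibility, we obtain
$$U_iV_j\sqsubseteq y_cV\quad\mbox{for all $i<c$ and all $j$}.$$

By $(\ddag)$ and indiscernibility, $x_{ab}V_j\lesssim y_cV$ for all $a<b<c$. By (\ref{kernels}), (\ref{differences}) and Claim 2, $V_{j'}\not\lesssim y_c^{-1}[x_{ab}V_j]$. So $y_c^{-1}[x_{ab}V_j]\lesssim V_{j'}$ by Lemma \ref{minimal}(ii), and hence $x_{ab}V_j\lesssim y_cV_{j'}$. It remains to apply $(\dag)$ to the group $\{u:uV_j\lesssim y_cV_{j'}\}$. \hfill $\square$\\

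Fix a ladder. Choose rationals $a_q<b_q$, for $q\in\Q$, such that $b_q<a_r$ whenever $q<r$. By (\ref{differences}), the sequences $(x_{a_qb_q})_{q\in\Q}$ and $(z_j)_{j\in\Q}$ form a ladder, with the groups $U_{b_q}$ in place of $U_q$. Applying Claim 3 to it and using indiscernibility, we get
\begin{equation}\label{domination}
U_iV_j\sqsubseteq x_{ab}V_{j'}\quad\mbox{for all $i<a<b$ and all $j,j'$}.
\end{equation}
Together with $(\ddag)$, this gives, for every definable $S\leq W$:
\begin{equation}\label{transfer}
\mbox{if $U_{i'}V_{j'}\sqsubseteq S$, then $U_iV_j\sqsubseteq S$ for all $i<i'$ and all $j$.}
\end{equation}
Now put $S=x_{01}V_0$. We have
\begin{equation}\label{cut}
U_{-1}V_1\sqsubseteq S\quad\mbox{and}\quad U_2V_0\not\sqsubseteq S.
\end{equation}
The first statement is an instance of (\ref{domination}). If the second failed, $(\ddag)$ would give $1<a<b<2$ with $x_{ab}V_0\lesssim x_{01}V_0$, contrary to Claim 2.

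Suppose that no $\beta'\preceq\beta$ satisfies $U'\ll U\times V$. Then the transpose of $\beta$ satisfies $(*)$, so (\ref{transfer}) also holds with the roles of $U$ and $V$ exchanged. Thus $U_{-1}V_1\sqsubseteq S$ implies $U_2V_0\sqsubseteq S$, contrary to (\ref{cut}). This proves the first assertion of the lemma.

For the second, use (\ref{cut}) to find $v\in V_0$ with $U_2v\not\lesssim S$. Since $U_{-1}V_1\sqsubseteq S+U_2v$, Lemma \ref{minimal}(iv) gives $U_{-1}V_1\sqsubseteq U_2v$. By $(\ddag)$, $x_{ab}V_1\lesssim U_2v$ for some $a<b$. As $\ker x_{ab}\lesssim V_0$, we conclude that
$$V_1/V_0\preceq x_{ab}V_1\preceq U_2v\preceq U.$$
Lemma \ref{minimal}(i) now provides $\beta''$. \hfill $\blacksquare$\\

\noindent
{\em Proof of Theorem \ref{pairings}.} If the theorem fails, then there is a reduced pairing by Lemma \ref{reduction}(iii), and so there is a minimal pairing $\beta$. Put $X=U\times V$. Either $(*)$ fails or Lemma \ref{main lemma} applies, so some $\beta'\preceq\beta$ satisfies $V'\ll X$ or $U'\ll X$. Transposing if necessary, assume that $V'\ll X$.

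Now consider the transpose of $\beta'$. Again, either $(*)$ fails for it or Lemma \ref{main lemma} applies. So some $\beta''\preceq\beta'$ satisfies $U''\ll U'\times V'$ or $U''\preceq V'$. In both cases $U''\ll X$. Also $V''\preceq V'\ll X$. Hence $U''\times V''\ll X$, contrary to the minimality of $\beta$. \hfill $\blacksquare$\\

\noindent
{\em Proof of Theorem \ref{Thm2}.} Let $R$ be a definable ring. The set
$$I=\{r\in R: rR\mbox{ and }Rr\mbox{ are finite}\}$$
is a definable two-sided ideal. By Theorem \ref{pairings}, applied to multiplication, it has finite index. By Lemma \ref{reduction}(ii), $I^2$ is finite. \hfill $\blacksquare$

\section{$\pmb{\omega}$-categorical, strong groups}
\setcounter{claim}{0}

We now turn to Theorem \ref{Thm1}. Nilpotent groups are handled directly by Theorem \ref{pairings}. For solvable groups, we use the ring generated by an abelian group acting on a cyclic module, as in \cite[Lemma 4.2]{DK}. The remaining task is to exclude the perfect $p$-groups allowed by Fact \ref{Wilson}, and for this we use the relation $\prec$ once more.

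\begin{lemma}\label{nilpotent}
A definable nilpotent group $G$ is finite-by-abelian-by-finite.
\end{lemma}
{\em Proof.} We use induction on the class. Put $Z=Z(G)$. By the inductive hypothesis, we may pass to a definable subgroup of finite index containing $Z$ and assume that $G'Z/Z$ is finite. For $x,y\in G$, the elements centralizing $x$ and $y$ modulo $Z$ form a subgroup of finite index, and they centralize $[x,y]$. Since $G'Z$ is generated by $Z$ and finitely many commutators, $H=C_G(G')$ has finite index in $G$. We have $H'\leq Z(H)$, so the commutator induces a pairing $H/Z(H)\times H/Z(H)\to Z(H)$. By Theorem \ref{pairings}, $\FC(H)$ has finite index in $H$. \hfill $\blacksquare$

\begin{lemma}\label{solvable}
Suppose a definable group $G$ has a finite series of definable normal subgroups in which each factor is finite or elementary abelian. Then $G$ is finite-by-abelian-by-finite.
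\end{lemma}
{\em Proof.} We use induction on the length of the series. Let $M$ be its smallest non-trivial term. Then $A=G/M$ is finite-by-abelian-by-finite, so we may assume that $M$ is an infinite elementary abelian $p$-group. Passing to a subgroup of finite index, we may also assume that $A'$ is finite and central in $A$. Then $A$ is the direct product of finitely many definable Sylow subgroups $A_q$. By Lemma \ref{nilpotent}, it suffices to show that $A_q/C_{A_q}(M)$ is finite for $q\ne p$, and that $A_p$ acts nilpotently on $M$.

Suppose $Q=A_q/C_{A_q}(M)$ is infinite, where $q\neq p$. In a finite $q$-group, a maximal abelian normal subgroup is self-centralizing. As $Q$ is locally finite and of finite exponent, it follows that for each $n$ it has an elementary abelian subgroup $B$ of rank $n^2$. By Maschke's theorem, $M$ is a direct sum of irreducible $\F_p[B]$-modules. The kernels of the non-trivial summands are hyperplanes of $B$ with trivial intersection. Choose summands $M_{st}$, $1\leq s,t\leq n$, whose kernels are independent hyperplanes, and put $M_s=\bigoplus_tM_{st}$. There are $b_s\in B$ acting non-trivially on every $M_{st}$ and trivially on $M_{s'}$ for $s'\neq s$. Then $b_s-1$ is invertible on $M_s$ and zero on the other $M_{s'}$. So the functions $b_s-1$ and the sets $M_s$ form a grid of size at least $n$ on $M$. This contradicts Lemma \ref{chain}(i).

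The finite $p$-group $A_p'$ acts nilpotently on $M$. So $M$ has a finite series of definable $A_p$-submodules such that $A_p$ acts on each factor $N$ through the abelian group $B=A_p/A_p'$. For $v\in N$, the submodule $\F_p[B]v$ is a commutative ring under $(rv)(sv)=rsv$. It is definable, being invariant over $v$ and the parameters in use. The image $J_v$ of the augmentation ideal is a definable nil ring. Finite nil rings are nilpotent, so $J_v$ is nilpotent by Theorem \ref{Thm2}. Its class depends only on the type of $v$, hence is bounded. Thus $B$ acts nilpotently on $N$, and $A_p$ acts nilpotently on $M$. \hfill $\blacksquare$

\begin{lemma}\label{p-groups}
Every definable $p$-group is solvable.
\end{lemma}
{\em Proof.} Suppose not. By Lemma \ref{well-founded}, there is a non-solvable definable $p$-group $G$ such that every definable $p$-group $\prec G$ is solvable. Let $G$ be defined over a finite set $A$. Replace $G$ by a minimal non-solvable $A$-definable subgroup, and then divide by a maximal proper $A$-definable normal subgroup. Now $G$ has no proper, non-trivial, $A$-invariant normal subgroups. So $G$ is perfect and $Z(G)$ is trivial. A perfect $p$-group has no proper subgroups of finite index. Hence $G$ has no non-trivial finite normal subgroups.

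\begin{claim}
The centralizer $C_G(F)$ is infinite for every finite $F\subseteq G$, and it is finite-by-abelian for some finite $F_0\subseteq G$.
\end{claim}
{\em Proof of Claim 1.} If some $C_G(F)$ is finite, choose one of least size. It does not change when $F$ is enlarged, so it equals $Z(G)$. But it contains the center of a non-trivial finite $p$-subgroup containing $F$, a contradiction.

Suppose no $C_G(F)$ is finite-by-abelian, and fix $n$. By Fact \ref{BFC}, each $C_G(F)$ contains a finite subgroup with a conjugacy class of size at least $n$. Choosing such subgroups successively, each centralizing the previous ones, we contradict Lemma \ref{chain}(iii). \hfill $\square$

\begin{claim}
$G$ has a non-trivial, definable, abelian normal subgroup.
\end{claim}
{\em Proof of Claim 2.} For a finite $F\supseteq F_0$, put
$$D_F=\{g\in G:C_G(F)\lesssim C_G(g)\}.$$
This is a definable subgroup containing $F$, and it depends only on $C_G(F)$ up to $\sim$. Put $H=C_G(F_0)$ and apply Lemma \ref{chain}(ii) to the subgroups $C_H(g)H'/H'$ of $H/H'$, where $g\in G$. Since $H'$ is finite, each $D_F$ equals $D_{F_0\cup F_1}$ for some $F_1$ of bounded size. So the groups $D_F$ are uniformly definable.

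Take $a\ne e$ in $G$, and let $N$ be its normal closure. It is definable and infinite. Also $N\neq G$. Otherwise $a\in G'=[N,G]$, so $a\in[\langle a^Q\rangle,Q]$ for some finite $p$-subgroup $Q$ containing $a$, which is impossible.

Suppose $N\not\lesssim D_F$ for all $F$. By Remark \ref{split} and the choice of $G$, each $D_FN/N$ is solvable. By uniform definability, the derived lengths are bounded. Every finite subset of $G$ lies in some $D_F$, so $G/N$ is solvable. This is impossible, as $G$ is perfect.

So $N\lesssim D_F$ for some $F$. Consider the definable normal subgroup
$$L=\{g\in G:N\lesssim C_G(g)\}.$$
Lemma \ref{symmetry}, applied to the commutation relation on $N\times C_G(F)$, shows that $C_G(F)\lesssim L$. By Claim 1, $L$ is infinite. If $N\cap L=\FC(N)$ is non-trivial, then it is a finite-by-abelian $p$-group, hence solvable. If it is trivial, then $N\cong NL/L\prec G$ by Remark \ref{split}, so $N$ is solvable. In both cases $G$ has a non-trivial, definable, solvable normal subgroup. The last non-trivial term of its derived series is as required. \hfill $\square$\\

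The definable abelian normal subgroups generate an $A$-invariant normal subgroup, which is $G$ by Claim 2. Let $N_1$ and $N_2$ be two of them. The group $P=N_1N_2$ is nilpotent, so $P/\FC(P)$ is finite by Lemma \ref{nilpotent}. Thus $G$ acts trivially on this quotient, and so $[N_1,G]$ and $[N_2,G]$ lie in $\FC(P)$. Moreover, $\FC(P)'$ is finite and normal in $G$, hence trivial. Therefore $[N_1,G]$ and $[N_2,G]$ commute. The subgroups $[N,G]$, for $N$ definable, abelian and normal, generate $G'=G$. So $G$ is abelian, a contradiction. \hfill $\blacksquare$\\

\noindent
{\em Proof of Theorem \ref{Thm1}.} Let $G$ be a definable group, and let $G_0$ be its set of points in a countable model containing the parameters. The pure group $G_0$ is finite or $\omega$-categorical. So it has finitely many characteristic subgroups, all of them definable. The factors of a maximal characteristic series are characteristically simple, and Fact \ref{Wilson} applies to the infinite ones. Boolean powers are excluded by Lemma \ref{chain}(iii), and perfect $p$-groups by Lemma \ref{p-groups}. Hence the corresponding definable series of $G$ satisfies the assumption of Lemma \ref{solvable}. So $\FC(G)$ has finite index in $G$, and it is the required subgroup. \hfill $\blacksquare$

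\begin{corollary}\label{NIP}
In an $\omega$-categorical theory which is strongly dependent, or superrosy with NIP, every definable group is abelian-by-finite and every definable ring has a null ideal of finite index.
\end{corollary}
{\em Proof.} Strongly dependent theories are the strong theories with NIP \cite{Ad}. Put $H=\FC(G)$. The centralizers $C_G(h)$, $h\in H$, have bounded index. By the Baldwin--Saxl condition \cite[Theorem 1.0.5]{Wa}, each finite intersection of them is an intersection of boundedly many. So $C_G(H)$ has finite index, and $H\cap C_G(H)$ is abelian and of finite index by Theorem \ref{Thm1}.

For a ring, let $I$ be the ideal from the proof of Theorem \ref{Thm2}. The same argument shows that the two-sided annihilator of $I$ has finite index. Its intersection with $I$ is the required ideal. \hfill $\blacksquare$

\end{document}
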